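\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{assump}{}
\renewcommand{\theassump}{A\arabic{assump}}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Rr}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\DeclareMathOperator*{\osc}{osc}

\title[A short proof for a degenerate transmission problem]{A short proof of gradient
regularity for a transmission problem degenerating on the interface}
\author{Claude}
\date{Autonomous unpublished manuscript}

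\begin{document}
\maketitle

{\sc Abstract.} We give a short proof of the theorem of Giovagnoli and Jesus that
solutions of a fully nonlinear transmission problem, degenerating as a variable power of
the distance to the interface, are $C^{1,\alpha(\cdot)}$ from each side. An explicit
corrector and an explicit barrier remove the transmission condition and the degeneracy,
after which only interior estimates are needed. The two operators need not be close to
each other.

\section{Introduction}

This note is about viscosity solutions of
\begin{equation}\label{eq:main}
\begin{cases}
\omega(x)F^\pm(D^2u)=f^\pm &\text{in }\Omega^\pm:=B_1\cap\{\pm(x_d-\Psi(x'))>0\},\\
u^+_\nu-u^-_\nu=g &\text{on }\Gamma:=B_1\cap\{x_d=\Psi(x')\},
\end{cases}
\end{equation}
where $d\ge2$, $\omega(x)=|x_d-\Psi(x')|^{a(x)}$ with $0\le a<1$, and the unit normal
$\nu$ points into $\Omega^+$.

For the Laplacian, regularity up to a $C^{1,\alpha}$ interface was proved by Caffarelli,
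Soria-Carro and Stinga \cite{CSS}. Dong \cite{D} then found a simpler proof, in which the
jump is absorbed into the right-hand side of an equation in divergence form. In the fully
nonlinear case, flat interfaces were studied by De Silva, Ferrari and Salsa \cite{DFS}.
Soria-Carro and Stinga \cite{SS} treated curved interfaces when $F^+$ and $F^-$ are close,
and Jesus and Soria-Carro \cite{JSC} removed the closeness condition in their parabolic
extension of \cite{SS}. For oblique conditions on a flat interface, see Erneta \cite{E}.

Fully nonlinear equations with a weight of distance type were studied by Jesus and Sire
\cite{JS}. Combining \cite{JS,SS} with the variable exponent iteration of \cite{J},
Giovagnoli and Jesus \cite{GJ} proved that solutions of \eqref{eq:main} are
$C^{1,\alpha(\cdot)}$ up to $\Gamma$, with $\alpha=\min\{\alpha_0^-,1-a\}$ and $\alpha_0$
universal.

The proofs in \cite{SS,GJ,JSC} first develop an ABP estimate and a Harnack inequality for
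the transmission problem. They rely on auxiliary Dirichlet problems, the Hopf lemma and
boundary $C^{1,\alpha}$ estimates. They then iterate with pairs of affine functions at
points of $\Gamma$, and patch the result with interior estimates. Our aim is to prove the
theorem of \cite{GJ} without any of these steps. We use only Whitney's extension theorem
and the basic interior theory in \cite{CC}.

\section{Main result}

Throughout, $\alpha_0=\alpha_0(d,\lambda,\Lambda)\in(0,1)$ is the Krylov--Safonov exponent
in \ref{K2} below. This is the exponent that the interior $C^{1,\alpha_0}$ estimate of
\cite[Corollary 5.7]{CC} inherits. Any other exponent for which that estimate holds is
covered by Remark \ref{Rmk:theta}. We make two assumptions.

\begin{assump}[Uniform ellipticity]\label{A1}
$F^\pm(0)=0$, and for symmetric matrices $M,N$ with $N\ge0$,
\[
\lambda|N|\le F^\pm(M+N)-F^\pm(M)\le\Lambda|N|.
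\]
\end{assump}

\begin{assump}[Data]\label{A2}
$f^\pm\in C(\Omega^\pm)\cap L^\infty(\Omega^\pm)$, $g\in C^{\alpha_0}(\Gamma)$ and
$\Psi\in C^{1,\alpha_0}(\overline{B_1'})$. Moreover $\bar a:=\sup a<1$, and the modulus of
continuity $\gamma_a$ of $a$ satisfies
\[
\Theta:=\sup_{0<t<1}\gamma_a(t)\ln(1/t)<\infty .
\]
\end{assump}

The condition $F^\pm(0)=0$ is a normalization, obtained by subtracting $\omega F^\pm(0)$
from $f^\pm$. In \cite{GJ} it is assumed in addition that $g$ has compact support, that
$\gamma_a(t)\ln(1/t)\to0$ as $t\to0$, that
\[
\|f^\pm\|_{L^p_\omega}:=\|f^\pm/\omega\|_{L^p(\Omega^\pm)}<\infty,
\qquad p=\tfrac d2(1+1/\bar a),
\]
and that, for a small $\theta$,
\begin{equation}\label{eq:close}
|F^+(M)-F^-(M)|\le\theta|M|\quad\text{for all }M.
\end{equation}
We do not need these conditions.

Fix any $\beta\in(0,\alpha_0)$, which plays the role of $\alpha_0^-$, and set
\[
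\alpha(x)=\min\{\beta,1-a(x)\},\qquad \underline\alpha=\min\{\beta,1-\bar a\},\qquad
\Omega^\pm_{1/2}=\Omega^\pm\cap B_{1/2},
\]
\[
K=\|u\|_{L^\infty(B_{3/4})}+\|g\|_{C^{\alpha_0}(\Gamma)}
+\|f^+\|_{L^\infty(\Omega^+)}+\|f^-\|_{L^\infty(\Omega^-)}.
\]
We state the result first with a constant exponent, and then in its sharp form.

\begin{Theorem}\label{Thm:local}
Assume \ref{A1} and \ref{A2}, and let $u\in C(B_1)$ be a viscosity solution of
\eqref{eq:main}. Then
\[
\|u\|_{C^{1,\underline\alpha}(\overline{\Omega^\pm_{1/2}})}\le CK,
\]
where $C$ depends only on $d,\lambda,\Lambda,\beta,\bar a$ and an upper bound for
$\|\Psi\|_{C^{1,\alpha_0}}$.
\end{Theorem}

\begin{Theorem}\label{Thm:main}
Under the same assumptions, $u|_{\overline{\Omega^\pm}}$ is $C^{1,\alpha(x_0)}$ at every
$x_0\in\overline{\Omega^\pm_{1/2}}$, and
\begin{equation}\label{eq:est}
\|u\|_{C^{1,\alpha(\cdot)}(\overline{\Omega^\pm_{1/2}})}\le CK,
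\end{equation}
where $C$ depends on the same quantities and on $\Theta$. If $\beta\le1-d/p$, then in both
theorems the norms $\|f^\pm\|_{L^\infty}$ in $K$ may be replaced by
$\|f^\pm\|_{L^p_\omega}$.
\end{Theorem}

If $1-a(x_0)<\alpha_0$, we may take $\beta\ge1-a(x_0)$ and obtain exactly the exponent
$1-a(x_0)$. Otherwise we obtain every exponent below $\alpha_0$. This is the regularity
asserted in \cite[Theorem 2.2]{GJ}.

\begin{Remark}\label{Rmk:printed}
The estimate displayed in \cite{GJ} differs from \eqref{eq:est} in three ways. Each of
them requires a correction.
\begin{enumerate}[(i),leftmargin=2em]
\item It has $\|\Psi\|_{C^{1,\alpha_0}}$ as a factor on the right, which would force
$u=0$ when $\Psi=0$. We let $C$ depend on a bound for this norm, and do not track the
dependence.
\item It uses $\|f^\pm\|_{L^p_\omega}$ for every $\beta$. This is false when
$\beta>1-d/p$. In that case $\alpha>1-d/p$ everywhere, because
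$1-d/p=(1-\bar a)/(1+\bar a)$. Take $x_0\in\Omega^+_{1/2}$, $\zeta\in C_c^\infty(B_1)$ with
$D\zeta(0)\neq0$, and $u_t=t^{2-d/p}\zeta((x-x_0)/t)$. For small $t$ this solves
\eqref{eq:main} with $g=0$ and $f^\pm=\omega F^\pm(D^2u_t)$. As $t\to0$, the norms
$\|u_t\|_{L^\infty}$ and $\|f^\pm\|_{L^p_\omega}$ stay bounded, while the left side of
\eqref{eq:est} is at least $ct^{1-d/p-\alpha(x_0)}\to\infty$.
\item Its constant does not involve the modulus of $a$. To see that \eqref{eq:est} needs
it, let $\Psi=0$, $g=0$ and $\bar a>1-\beta$. Let $a=a(x_d)$ vanish near $0$ and equal
$\bar a$ for $|x_d|\ge t$, and let $u=u(x_d)$ solve $u''=1/\omega$, $u(0)=u'(0)=0$. Then
$K$ is bounded as $t\to0$, but $u'(2t)/(2t)^{\alpha(0)}\ge ct^{1-\bar a-\beta}\to\infty$.
\end{enumerate}
The proof in \cite{GJ} also uses a bound for $\Psi$, the norms $\|f^\pm\|_{L^\infty}$ and
the modulus of $a$.
\end{Remark}

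\subsection{Strategy of the proof}
Let $\delta$ denote the distance to the interface. The degeneracy amounts to a right-hand
side of size $\delta^{-a}$. Subtracting a Whitney extension removes the jump $g$, at the
cost of a right-hand side of size $\delta^{\alpha_0-1}$. These two errors have the same
form, so one barrier absorbs both. In Section \ref{Sec:barrier} we obtain in this way a
function $v$ and, in every small ball $B_r(x_0)$, a barrier $b$ of size
$r^{1+\alpha(x_0)}$. The function $v+b$ is a subsolution and $v-b$ is a supersolution of
homogeneous equations in the \emph{whole} ball. Neither $g$ nor $\omega$ appears again.

In Sections \ref{Sec:approx} and \ref{Sec:gradient} we apply Caffarelli's method \cite{C}
to $v$. There is one affine function at each scale, the exponent is fixed along the
iteration, and all centers $x_0$ are treated alike, on or off $\Gamma$. Section
\ref{Sec:flat} gives a direct proof of the estimate for the limiting profile. It can be
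skipped if one assumes \eqref{eq:close} with the $\theta$ of \cite{SS}; see Remark
\ref{Rmk:theta}.

Several ideas are borrowed. Removing the jump at the outset is in the spirit of \cite{D}.
Barriers made from a regularized distance are classical \cite{L}, and the profile
$|x_d|^{2-a}$ is used as a test function in \cite{GJ}. A convex corner is used in
\cite{SS} to keep contact points away from $\Gamma$. Compactness from an oscillation
estimate with a small error is as in \cite{Sa}. The sources of Section \ref{Sec:flat} are
given there.

\section{Preliminaries}

We use the notions of solution and of norm from \cite{GJ}.

\begin{Definition}
A function $u\in C(B_1)$ is a viscosity solution of \eqref{eq:main} if it solves
$F^\pm(D^2u)=f^\pm/\omega$ in $\Omega^\pm$ in the viscosity sense, and the following holds.
If a continuous function $\varphi$, of class $C^1$ up to $\Gamma$ from each side, touches
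$u$ from above (below) at $x\in\Gamma$, then $\varphi^+_\nu(x)-\varphi^-_\nu(x)\ge g(x)$
(respectively, $\le g(x)$).
\end{Definition}

\begin{Definition}
We set
\[
\|u\|_{C^{1,\alpha(\cdot)}(U)}=\|u\|_{L^\infty(U)}+\|Du\|_{L^\infty(U)}
+\sup_{x\ne y\in U}\frac{|Du(x)-Du(y)|}{|x-y|^{\alpha(x)}}.
\]
\end{Definition}

The bound on $\Theta$ enters only through the inequality
\begin{equation}\label{eq:log}
r^{\alpha(y)}\le e^{\Theta}r^{\alpha(x)}\qquad\text{for }|x-y|\le r<1 .
\end{equation}

Let $\M^\pm$ be the Pucci operators with constants $\lambda/d$ and $\Lambda$, so that
\[
\M^-(N)\le F(M+N)-F(M)\le\M^+(N)
\]
for every $F$ as in \ref{A1}. We write $\underline S(U)$ and $\overline S(U)$ for the
continuous viscosity solutions in $U$ of $\M^+(D^2w)\ge0$ and $\M^-(D^2w)\le0$, and
$S=\underline S\cap\overline S$. Constants that depend only on $d,\lambda,\Lambda$ are
called universal. We use five facts from \cite{CC}.

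\begin{enumerate}[label=(K\arabic*),leftmargin=3em]
\item\label{K1} (Weak Harnack inequality; Theorem 4.8.) There are universal
$\kappa,c_0\in(0,1)$ such that if $0\le w\in\overline S(B_r)$ and $w\ge t$ on at least half
of $B_{\kappa r}$, then $w\ge c_0t$ in $B_{\kappa r}$.
\item\label{K2} (Proposition 4.10.) If $w\in S(B_1)$, then
$\|w\|_{C^{\alpha_0}(B_{1/2})}\le C\|w\|_{L^\infty(B_1)}$.
\item\label{K3} (Theorem 5.3.) The difference of two viscosity solutions of $F(D^2w)=0$
belongs to $S$.
\item\label{K4} (Lemma 5.6.) Let $|w|\le M$ on $[-1,1]$, $0<s\le1$ and $s+\alpha_0\ne1$.
If $|h|^{-s}(w(\cdot+h)-w)$ has $C^{\alpha_0}$ norm at most $M$ on its domain for all
$0<|h|\le1$, then $w$ is H\"older continuous with exponent $\min\{1,s+\alpha_0\}$ and norm
at most $CM$.
\item\label{K5} (Proposition 2.9.) Viscosity inequalities are preserved under locally
uniform convergence of the functions and the operators.
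\end{enumerate}

We also need Whitney's extension theorem, in the form given in
\cite[Chapter VI, \S2.3, Theorem 4 and its proof]{St}.

\begin{Theorem}[Whitney]\label{Thm:W}
Let $\Sigma\subset\Rr^d$ be compact and $\delta=\min\{1,\dist(\cdot,\Sigma)\}$. Let $P_y$,
$y\in\Sigma$, be affine functions such that $|P_y(y)|+|DP_y|\le M$ and
\[
|P_y(z)-P_z(z)|\le M|y-z|^{1+\alpha_0},\quad |DP_y-DP_z|\le M|y-z|^{\alpha_0}
\qquad(y,z\in\Sigma).
\]
Then there is $W\in C^{1,\alpha_0}(\Rr^d)\cap C^\infty(\Rr^d\setminus\Sigma)$ whose first
order Taylor polynomial at each $y\in\Sigma$ is $P_y$, with
$\|W\|_{C^{1,\alpha_0}}\le CM$ and $|D^2W|\le CM\delta^{\alpha_0-1}$ off $\Sigma$.
\end{Theorem}

The last bound can be read off the construction. Near $\Sigma$ one has
$W=\sum_j\chi_jP_{y_j}$, where $(\chi_j)$ is Whitney's partition of unity and
$|D^k\chi_j|\le C\delta^{-k}$. If $y\in\Sigma$ is nearest to $x$, then
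$D^2W(x)=\sum_jD^2[\chi_j(P_{y_j}-P_y)](x)$. Boundedly many terms are nonzero, and each is
$O(M\delta(x)^{\alpha_0-1})$ because $|y_j-y|\le C\delta(x)$.

\section{Removing the jump and the degeneracy}\label{Sec:barrier}

In this section and in Section \ref{Sec:gradient}, constants may depend on the quantities
listed in Theorem \ref{Thm:main}. Replacing $u$ by $u/K$ and $F^\pm$ by $F^\pm(K\,\cdot)/K$,
we assume $K=1$.

Let $\Sigma$ be the graph of $\Psi$ over $\overline{B_1'}$, and extend $g$ to $\Sigma$
without increasing its norm. For $y,z\in\Sigma$ we have
$|\nu(y)\cdot(z-y)|\le C|z-y|^{1+\alpha_0}$. Hence Theorem \ref{Thm:W} applies to the two
families $g(y)\nu(y)\cdot(x-y)$ and $\nu(y)\cdot(x-y)$. It gives functions $W$ and $\rho$,
bounded in $C^{1,\alpha_0}(\Rr^d)$ and smooth off $\Sigma$, such that
\begin{equation}\label{eq:W}
\begin{gathered}
W=\rho=0,\quad DW=g\nu,\quad D\rho=\nu\quad\text{on }\Sigma,\\
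|D^2W|+|D^2\rho|\le C\delta^{\alpha_0-1}\quad\text{off }\Sigma.
\end{gathered}
\end{equation}
If $x\in\Omega^\pm\cap B_{3/4}$ and $\delta(x)<1/4$, a nearest point $y\in\Sigma$ lies in
$\Gamma$, and $x=y\pm\delta(x)\nu(y)$. Taylor expansion at $y$ shows that, for a small
$r_0\in(0,1/16)$,
\begin{equation}\label{eq:rho}
\delta/2\le\pm\rho\le2\delta\quad\text{and}\quad|D\rho|\ge1/2
\qquad\text{in }\Omega^\pm\cap B_{3/4}\cap\{\delta\le3r_0\}.
\end{equation}
We shall prove the estimate, across $\Gamma$, for the continuous function
\[
v=u-W\chi_{\Omega^+}.
\]

\begin{Proposition}[Barrier]\label{Pro:barrier}
There are $r_0>0$ and $C_2$ such that for every ball $B=B_r(x_0)$ with $|x_0|\le1/2$ and
$r\le r_0$, there is $b\in C(B)$ with $|b|\le C_2r^{1+\alpha(x_0)}$ and
\begin{equation}\label{eq:sandwich}
\begin{gathered}
v+b\in\underline S(B),\qquad v-b\in\overline S(B),\\
F^\pm(D^2(v+b))\ge0\ge F^\pm(D^2(v-b))\quad\text{in }B\cap\Omega^\pm .
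\end{gathered}
\end{equation}
\end{Proposition}

\begin{proof}
Let $\sigma=\inf_B\alpha\in[\underline\alpha,\beta]$. In $B$ we have $a\le1-\sigma$, so
$\omega\ge\delta^{a}\ge\delta^{1-\sigma}$. Together with \eqref{eq:W} this gives
\[
|f^\pm|/\omega+d\Lambda|D^2W|\le C_1\delta^{\sigma-1}\quad\text{in }B\cap\Omega^\pm .
\]
We construct $b\in C(B)\cap C^2(B\setminus\Gamma)$, of class $C^1$ up to $\Gamma$ from each
side, with $|b|\le Cr^{1+\sigma}$ and
\begin{equation}\label{eq:b}
\M^-(D^2b)\ge C_1\delta^{\sigma-1}\ \text{ in }B\setminus\Gamma,\qquad
b^+_\nu-b^-_\nu>0\ \text{ on }B\cap\Gamma .
\end{equation}
The required bound on $|b|$ then follows from \eqref{eq:log}.

If $\delta(x_0)\ge2r_0$, then $\delta\ge r_0$ in $B$, and $b=A|x-x_0|^2$ works for $A$
large. Otherwise \eqref{eq:rho} holds in $B\setminus\Gamma$. Let $q=|\rho|^{1+\sigma}$. In
$B\cap\Omega^\pm$,
\[
D^2q=(1+\sigma)\big(\sigma|\rho|^{\sigma-1}D\rho\otimes D\rho\pm|\rho|^\sigma D^2\rho\big).
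\]
Therefore, after decreasing $r_0$ independently of $\sigma\in[\underline\alpha,\beta]$,
\[
\M^-(D^2q)\ge2c\,\delta^{\sigma-1}-C\delta^{\sigma-1+\alpha_0}\ge c\,\delta^{\sigma-1}.
\]
Moreover $Dq=(1+\sigma)|\rho|^\sigma\sgn(\rho)D\rho$ is bounded in $C^\sigma(B)$. Set
\[
b=A\big(q-q(x_0)-Dq(x_0)\cdot(x-x_0)\big)+r\big(|\rho|-|\rho(x_0)|\big).
\]
Then $|b|\le CAr^{1+\sigma}+Cr^2$, and $b^+_\nu-b^-_\nu=2r$ on $B\cap\Gamma$. Since
$|D^2\rho|\le C\delta^{\sigma-1}$, \eqref{eq:b} holds for $A$ large.

Now let $\varphi\in C^2$ touch $v+b$ from above at $x\in B$. Then
$\tilde\varphi=\varphi-b+W\chi_{\Omega^+}$ touches $u$ from above at $x$. If $x\in\Gamma$,
then $\tilde\varphi^+_\nu-\tilde\varphi^-_\nu=g-(b^+_\nu-b^-_\nu)<g$ at $x$, which is
impossible. So $x\in\Omega^\pm$, and at $x$
\begin{equation}\label{eq:test}
\M^+(D^2\varphi)\ge F^\pm(D^2\varphi)
\ge F^\pm(D^2\tilde\varphi)+\M^-(D^2b)-d\Lambda|D^2W|\ge0,
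\end{equation}
because $F^\pm(D^2\tilde\varphi)\ge f^\pm/\omega$. This proves the assertions about $v+b$.
Those about $v-b$ follow in the same way, testing from below.
\end{proof}

\section{The flat problem}\label{Sec:flat}

Fix $c\in\Rr$. We call $w$ a \emph{flat solution} in an open set $U$ if
\[
w\in S(U)\qquad\text{and}\qquad F^\pm(D^2w)=0\ \text{ in }U\cap\{\pm(x_d-c)>0\}.
\]
Membership in $S(U)$ takes the place of the transmission condition; compare
\cite[Lemma A.1]{CMST}.

The next lemma is a version of the comparison theorems in \cite{DFS,SS,GJ}, whose proofs
use tangential sup-convolutions and boundary regularity. We double the variables instead.
The test function is adapted from Le Gall's proof \cite{LG} of Nakao's theorem \cite{N} on
pathwise uniqueness for diffusions with discontinuous coefficients.

\begin{Lemma}\label{Lm:diff}
If $w_1$ and $w_2$ are flat solutions in $U$, then $w_1-w_2\in S(U)$.
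\end{Lemma}

\begin{proof}
We may take $c=0$, and by symmetry it suffices to prove $w_1-w_2\in\underline S(U)$. If
this fails, there are a quadratic polynomial $P$ with $\M^+(D^2P)<0$ and a ball
$\overline B\subset U$ such that $w_1-w_2-P$ attains its maximum over $\overline B$ only at
the center $x_0$. For $\eps\in(0,1)$ define $G(s,t)=\eta(s-t)-m(s,t)$, where
\[
m(s,t)=\sqrt{s^2+t^2+\eps^2},\qquad
\eta''(z)=\frac1{4\sqrt{z^2+\eps^2}},\quad\eta(0)=\eta'(0)=0 .
\]
The function $m$ is convex, and $m_{ss}+m_{tt}=(m^2+\eps^2)/m^3\ge1/m$. The function $\eta$
increases with $|z|$, and $\eta(z)\to\infty$ as $\eps\to0$ for every $z\ne0$. For
$\tau\in(0,1)$ let $(\hat x,\hat y)$ maximize
\[
\Phi(x,y)=w_1(x)-w_2(y)-P(x)-\tau^{-1}|x'-y'|^2-\tau G(x_d,y_d)
\]
over $\overline B\times\overline B$. From $\Phi(\hat x,\hat y)\ge\Phi(x_0,x_0)$ we get
\begin{gather*}
\tau^{-1}|\hat x'-\hat y'|^2+\tau\eta(\hat x_d-\hat y_d)\le C,\\
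w_1(\hat x)-w_2(\hat y)-P(\hat x)\ge(w_1-w_2-P)(x_0)-C\tau .
\end{gather*}
Thus $R:=\sqrt{(\hat x_d-\hat y_d)^2+\eps^2}\to0$ as $\eps\to0$ for fixed $\tau$, and
$\hat x,\hat y\to x_0$ if we then let $\tau\to0$. Fix $\tau$ so that $\hat x,\hat y\in B$
for all small $\eps$.

\emph{Case 1: $\hat x_d\hat y_d>0$.} Let $z=\hat x-\hat y$. Near $\hat x$ the functions
$w_1$ and $w_2(\cdot-z)$ solve the same equation, so their difference is in $S$ by
\ref{K3}. Since $\Phi(x,x-z)$ has a maximum at $\hat x$, this difference is touched from
above there by $P(x)-\tau m(x_d,x_d-z_d)$ plus a constant. The Hessian of this function is
at most $D^2P$, which contradicts $\M^+(D^2P)<0$.

\emph{Case 2: $\hat x_d\hat y_d\le0$.} Now $m(\hat x_d,\hat y_d)\le R$, so at
$(\hat x_d,\hat y_d)$
\[
G_{ss}+G_{tt}\le\frac1{2R}-\frac1R=-\frac1{2R}.
\]
If $G_{ss}\le-1/(4R)$, we freeze $y=\hat y$ and test $w_1\in\underline S$ at $\hat x$.
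Otherwise $G_{tt}\le-1/(4R)$, and we freeze $x=\hat x$ and test $-w_2\in\underline S$ at
$\hat y$. Either way,
\[
0\le\frac{2d\Lambda}{\tau}-\frac\lambda d\cdot\frac{\tau}{4R},
\]
which is false for small $\eps$.
\end{proof}

We now gain tangential regularity from difference quotients, as in
\cite[Corollary 5.7]{CC} and \cite{DFS}. The normal direction then needs only a comparison
with a paraboloid. A related reduction to one variable appears in \cite{FGJ}.

\begin{Proposition}\label{Pro:flat}
There is a universal $C_0$ with the following property. If $w$ is a flat solution in $B_1$
with $|w|\le1$, then for each $r\le1/4$ there is an affine function $\ell$ such that
$|w-\ell|\le C_0r^{1+\alpha_0}$ in $B_r$.
\end{Proposition}

\begin{proof}
Let $e\perp e_d$ be a unit vector. By Lemma \ref{Lm:diff},
$w_h=w(\cdot+he)-w\in S(B_{1-|h|})$. Suppose that $|w_h|\le C|h|^s$ in some ball for all
small $h$; by \ref{K2} this holds with $s=\alpha_0$. Then \ref{K2} bounds $|h|^{-s}w_h$ in
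$C^{\alpha_0}$ on a slightly smaller ball. By \ref{K4}, applied on segments parallel to
$e$, we can replace $s$ by $\min\{1,s+\alpha_0\}$ after shrinking the ball again. (If
$s+\alpha_0=1$, first decrease $s$ slightly.) After a universal number of steps $s=1$, and
a last use of \ref{K2} gives $\|D_{x'}w\|_{C^{\alpha_0}(B_{1/2})}\le C$.

Let $Z=\{|x'|\le r,\ |x_d|\le r\}\subset B_{1/2}$. Let $\ell$ be the affine function with
$D_{x'}\ell=D_{x'}w(0)$ that agrees with $w$ at $\pm re_d$, and put $z=w-\ell\in S$. Then
\[
z(\pm re_d)=0,\qquad |z(x)-z(0,x_d)|\le H:=Cr^{1+\alpha_0}\quad\text{in }Z .
\]
Set $Q=2Hr^{-2}(|x'|^2-Ax_d^2)$ with $A=d^2\Lambda/\lambda$, so that $\M^+(D^2Q)<0$. The
maximum of $z-Q$ over $Z$ is not attained in the interior. Nor is it attained where
$|x'|=r$, since there $(z-Q)(x)\le(z-Q)(0,x_d)-H$. So it is attained where $|x_d|=r$, and
there $z-Q\le(1+2A)H$. Hence $z\le(3+2A)H$ in $Z$. The same argument applies to $-z$.
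\end{proof}

\section{Approximation result}\label{Sec:approx}

\begin{Lemma}\label{Lm:approx}
There are $\mu,\eps\in(0,1/4]$, depending only on $d,\lambda,\Lambda,\beta$, with the
following property. Let $F^\pm$ satisfy \ref{A1}, and let $L$ be affine with $|DL|=1$. Let
$v,b\in C(B_1)$ satisfy $|v|\le1$, $|b|\le\eps$ and
\begin{gather*}
v+b\in\underline S(B_1),\qquad v-b\in\overline S(B_1),\\
F^\pm(D^2(v+b))\ge0\ge F^\pm(D^2(v-b))\quad\text{in }B_1\cap\{\pm L>\eps\}.
\end{gather*}
Then $|v-\ell|\le\mu^{1+\beta}$ in $B_\mu$ for some affine function $\ell$.
\end{Lemma}

\begin{proof}
Fix $\mu\le1/4$ with $C_0\mu^{1+\alpha_0}\le\mu^{1+\beta}/2$. Suppose that the conclusion
fails for $F_k^\pm,L_k,v_k,b_k$ with $\eps_k\to0$. After a rotation $L_k=x_d-c_k$, and we
may assume $|c_k|\le2$. Along a subsequence, $c_k\to c$ and $F_k^\pm\to F^\pm$ locally
uniformly.

Let $B_r(x)\subset B_1$, and let $m$ and $M$ be the infimum and supremum of $v_k$ on this
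ball. The functions
\[
(v_k-b_k)-m+\eps_k\qquad\text{and}\qquad M+\eps_k-(v_k+b_k)
\]
are nonnegative, belong to $\overline S(B_r(x))$, and have sum at least $M-m$. So one of
them is at least $(M-m)/2$ on half of $B_{\kappa r}(x)$, and \ref{K1} gives
\[
\osc_{B_{\kappa r}(x)}v_k\le(1-c_0/2)\osc_{B_r(x)}v_k+2\eps_k .
\]
Iterating, the oscillation on $B_{\kappa^jr}(x)$ is at most $2(1-c_0/2)^j+4\eps_k/c_0$.
Since each $v_k$ is continuous and $\eps_k\to0$, the sequence is equicontinuous at every
point. A subsequence converges locally uniformly to some $w$, and so do $v_k\pm b_k$. By
\ref{K5}, $w$ is a flat solution in $B_1$. Proposition \ref{Pro:flat} gives an affine
$\ell$ with $|w-\ell|\le\mu^{1+\beta}/2$ in $B_\mu$, a contradiction for large $k$.
\end{proof}

\begin{Remark}\label{Rmk:theta}
The constant $\theta$ in \cite{GJ} is that of \cite[Theorem 1.2]{SS}, where it depends on
$d,\lambda,\Lambda$ and the target exponent $\beta$. If \eqref{eq:close} is assumed with
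such a $\theta$, then Section \ref{Sec:flat} is unnecessary. Moreover $\alpha_0$ may then
be \emph{any} exponent in $(0,1)$ for which solutions of $F(D^2w)=0$ have universal
interior $C^{1,\alpha_0}$ estimates. Indeed, no test function touches on $\Gamma$ in the
proof of Proposition \ref{Pro:barrier}, so
\[
\max\{F^+,F^-\}(D^2(v+b))\ge0\ge\min\{F^+,F^-\}(D^2(v-b))
\]
in the whole ball. Add these inequalities, and \eqref{eq:close} with $\theta=\eps$, to the
hypotheses of Lemma \ref{Lm:approx}; both are invariant under our rescalings. In the limit
$F^+=F^-$ and $F^+(D^2w)=0$ in $B_1$, so the interior estimate replaces Proposition
\ref{Pro:flat}. No other step depends on the value of $\alpha_0$.
\end{Remark}

\section{Gradient regularity}\label{Sec:gradient}

\begin{proof}[Proof of Theorems \ref{Thm:local} and \ref{Thm:main}]
Let $v$ and $r_0$ be as in Section \ref{Sec:barrier}, and $\mu,\eps$ as in Lemma
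\ref{Lm:approx}. Fix $r_1\le r_0$ with $[D\Psi]_{C^{\alpha_0}}r_1^{\alpha_0}\le\eps$. For
$|x_0|\le1/2$ and $r\le r_1$ define
\[
E(r)=\min_{\ell\text{ affine}}\|v-\ell\|_{L^\infty(B_r(x_0))}.
\]
Let $\ell$ attain the minimum, let $b$ be given by Proposition \ref{Pro:barrier}, and set
\[
N=\max\{E(r),\,C_2\eps^{-1}r^{1+\alpha(x_0)}\}.
\]
The function $T(x)=x_d-\Psi(x_0')-D\Psi(x_0')\cdot(x'-x_0')$ has $|DT|\ge1$ and differs
from $x_d-\Psi(x')$ by at most $\eps r$ in $B_r(x_0)$. Hence
$B_r(x_0)\cap\{\pm T>\eps r\}\subset\Omega^\pm$. By \eqref{eq:sandwich}, Lemma
\ref{Lm:approx} applies to
\[
\frac{(v-\ell)(x_0+ry)}N,\qquad\frac{b(x_0+ry)}N,\qquad L(y)=\frac{T(x_0+ry)}{r|DT|},
\]
with the operators $r^2N^{-1}F^\pm(Nr^{-2}\,\cdot)$. Since $\alpha(x_0)\le\beta$, we obtain
\[
E(\mu r)\le\mu^{1+\alpha(x_0)}\max\{E(r),\,C_2\eps^{-1}r^{1+\alpha(x_0)}\}.
\]
By induction, $E(\mu^jr_1)\le C_3(\mu^jr_1)^{1+\alpha(x_0)}$ for all $j\ge0$, where
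$C_3=\max\{C_2/\eps,\ r_1^{-2}\|v\|_{L^\infty(B_{3/4})}\}$.

The minimizers $\ell_j$ at the radii $\mu^jr_1$ therefore satisfy $|D\ell_0|\le C$ and
\[
|\ell_{j+1}(x_0)-\ell_j(x_0)|+\mu^j|D\ell_{j+1}-D\ell_j|\le C\mu^{j(1+\alpha(x_0))}.
\]
We sum these bounds, using $\alpha(x_0)\ge\underline\alpha$. It follows that $v$ is
differentiable at $x_0$, that $|Dv(x_0)|\le C$, and that
\begin{equation}\label{eq:pointwise}
|v(x)-v(x_0)-Dv(x_0)\cdot(x-x_0)|\le C|x-x_0|^{1+\alpha(x_0)}\quad\text{in }B_{r_1}(x_0).
\end{equation}

Let $x,y\in\overline{B_{1/2}}$ with $0<r=|x-y|<r_1/2$. By \eqref{eq:pointwise} and
\eqref{eq:log}, the tangent planes of $v$ at $x$ and $y$ differ by at most
$Cr^{1+\alpha(x)}$ in $B_r(x)$. Hence
\[
|Dv(x)-Dv(y)|\le C|x-y|^{\alpha(x)}.
\]
For $|x-y|\ge r_1/2$ this follows from $|Dv|\le C$. Finally, $u=v+W$ in
$\overline{\Omega^+_{1/2}}$ and $u=v$ in $\overline{\Omega^-_{1/2}}$, and
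$\|W\|_{C^{1,\alpha_0}}\le C$. This proves the pointwise statement and \eqref{eq:est}.

The same proof works with the constant $\underline\alpha$ in place of $\alpha(\cdot)$. Then
\eqref{eq:log} holds with $\Theta=0$, and we get Theorem \ref{Thm:local}.
\end{proof}

It remains to prove the last sentence of Theorem \ref{Thm:main}. It needs one more term in
the barrier, and two standard facts about $W^{2,p}$ functions.

\begin{proof}[Proof of the estimate with $L^p_\omega$ norms]
Let $\beta\le1-d/p$, so that $\alpha\equiv\beta$. If $\bar a=0$, then $p=\infty$ and there
is nothing to prove. Otherwise normalize the new $K$ to be $1$. Only Proposition
\ref{Pro:barrier} has to be checked. Construct $b$ as there, with $C_1$ chosen so that
$d\Lambda|D^2W|\le C_1\delta^{\sigma-1}$. By \cite[Lemma 3.1]{CCKS}, there is
$b_1\in W^{2,p}_{\rm loc}(B)\cap C(\overline B)$ with
\[
\M^-(D^2b_1)\ge|f^\pm|/\omega\ \text{ a.e. in }B\cap\Omega^\pm,\qquad
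|b_1|\le Cr^{2-d/p}\le Cr^{1+\beta}.
\]
Replace $b$ by $b+b_1$. Since $p>d$, we have $b_1\in C^1(B)$, so the argument on $\Gamma$
is unchanged. Off $\Gamma$, the function $\tilde\varphi$ is now of class $W^{2,p}$. It is
still an admissible test function, because $f^\pm/\omega$ is continuous there
\cite[Proposition 2.9]{CCKS}. That is, the essential upper limit of
$F^\pm(D^2\tilde\varphi)-f^\pm/\omega$ at the contact point $x$ is nonnegative. As in
\eqref{eq:test}, this expression is at most $F^\pm(D^2\varphi)$ almost everywhere. Hence
$F^\pm(D^2\varphi(x))\ge0$. Testing from below is symmetric.
\end{proof}

\end{document}
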